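\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\title{Thin Trees for Near Minimum Cuts: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klein, Olver and Yeoh proved that in any $k$-edge-connected graph one can find, in polynomial time, a spanning tree with at most $88$ edges in each cut of size less than $(1+\frac1{40})k$. Their proof rests on the polygon representation of near minimum cuts and on an LP rounding theorem for laminar families.

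We prove the same theorem, with the same constants, using neither. The tree is built in one greedy pass over the intersections of near minimum cuts, from largest to smallest. The analysis needs only edge counting and the classical local search for low-degree spanning trees, whose proof we include.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a $k$-edge-connected multigraph, and let $\delta(S)$ be the set of edges leaving $S\subseteq V$. A spanning tree $T$ is \emph{$\alpha$-thin} on a family of cuts if $|T\cap\delta(S)|\le\alpha|\delta(S)|$ for each $S$ in the family. Goddyn~\cite{God04} asked whether there is always a tree that is $o(1)$-thin on all cuts as $k\to\infty$. The \emph{strong thin tree conjecture}, which came out of work on the asymmetric traveling salesperson problem~\cite{AGMOS17}, asks for thinness $O(1/k)$.

The smallest cuts leave the least room, since an $O(1/k)$-thin tree can cross each of them only $O(1)$ times. Klein, Olver and Yeoh showed that these cuts can all be handled at once. The purpose of this paper is to give a short and elementary proof of their theorem.

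\begin{theorem}[\cite{KOY26a}]\label{thm:main}
Every $k$-edge-connected graph has a spanning tree $T$ such that $|T\cap\delta(S)|\le 88$ whenever $|\delta(S)|<(1+\frac1{40})k$. In particular, $T$ is $\frac{88}{k}$-thin on these cuts. Such a tree can be found in polynomial time.
\end{theorem}

Two recent manuscripts of OpenAI~\cite{Ope26a,Ope26b} prove the strong thin tree conjecture and give a polynomial-time construction. This implies Theorem~\ref{thm:main} with an unspecified constant in place of $88$. Those proofs are much longer, and build on the effective resistance methods of Anari and Oveis Gharan~\cite{AO15} and on the solution of the Kadison--Singer problem~\cite{MSS15}. We do not use them.

\subsection{Our Approach}

The proof in~\cite{KOY26a} constructs a laminar family such that each near minimum cut is covered by eight of its cuts. This takes the polygon representation of Bencz\'ur and Goemans~\cite{Ben95,BG08}, further results about its inside atoms~\cite{KKO22}, and a case analysis of a recursion on intervals. The tree is then supplied by the iterative rounding theorem of Klein and Olver~\cite{KO23}.

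We build the tree directly. In place of the polygon representation we use one consequence of three-way submodularity: the intersection of any number of near minimum cuts that avoid a root vertex is the intersection of just two of them. So the family $\cF$ of all such nonempty intersections still consists of cuts of size close to $k$. In place of LP rounding we use a statement about vertex degrees, whose proof is recalled in Appendix~\ref{app}.

\begin{theorem}[Implied by \cite{FR94}]\label{thm:FR}
Let $H$ be a multigraph such that $H-W$ has fewer than $2|W|+2$ components for every $W\subseteq V(H)$. Then $H$ has a spanning tree of maximum degree at most $4$, and one can be found in polynomial time.
\end{theorem}

We visit the sets $X\in\cF$ from largest to smallest. At $X$ we choose edges that will connect $X$ once its proper subsets in $\cF$ have been connected. Using Theorem~\ref{thm:FR}, one visit adds at most $12$ edges to any cut of $\cF$. The difficulty is that many visits may add to the same cut.

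We therefore \emph{protect} a cut once it has received more than half of its $88$ edges. A visit may add edges to a protected cut only if $\Omega(k)$ edges of that cut are candidates in the visit. Each edge is a candidate only once, so this happens $O(1)$ times. Protection forbids some candidates, and we must show that it forbids few. The key point is that each subset of $X$ needing protection is incident to more than half of the chosen edges leaving $X$. These subsets thus intersect pairwise, and so they all contain one vertex $v$. Every set needing protection then meets $\{v\}$ or $V\setminus X$, and three-way submodularity shows that four sets account for all the forbidden edges.

\subsection{Related Work}

Thin trees for prescribed cuts were obtained for singletons by F\"urer and Raghavachari~\cite{FR94}, for chains by Olver and Zenklusen~\cite{OZ18}, and for laminar families by Klein and Olver~\cite{KO23}. Blauth and Zenklusen~\cite{BZ26} give a cost-preserving version of the laminar result. Klein, Olver and Yeoh~\cite{KOY26b} use~\cite{KO23} to prove Pritchard's conjecture that some spanning tree can be deleted at a loss of only $o(k)$ in edge connectivity.

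Several of our ingredients are known. The three-way inequality is in Lov\'asz's book~\cite{Lov93}, and using it to exclude configurations of near minimum cuts is familiar from~\cite{Ben95,BG08}. Set systems in which every intersection is attained by two sets are the \emph{weak hierarchies} of Bandelt and Dress~\cite{BD89}. Intersections of two near minimum cuts appear among the special cuts of~\cite{KOY26a}. The idea of making the tree connect each set of a family from the inside comes from the aligned trees of~\cite{KO23}. Component conditions like the one in Theorem~\ref{thm:FR} go back to Win~\cite{Win89}, and it is standard to verify them by counting edges in a highly connected graph.

\section{Preliminaries}

\subsection{Near Minimum Cuts}

Write $d(S)=|\delta(S)|$. A set $Y$ \emph{splits} a set $A$ if $A\cap Y$ and $A\setminus Y$ are both nonempty. An edge is \emph{inside} $A$ if both of its ends are in $A$. An edge set $F$ \emph{connects} $A$ if $A$ lies in one component of $(V,F)$.

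\begin{definition}[Near minimum cuts and small sets]
A set $\emptyset\ne S\subsetneq V$ is a \emph{near minimum cut} if $d(S)<1.025k$. It is \emph{small} if $d(S)<1.05k$.
\end{definition}

We may assume that $|V|\ge2$ and that \emph{every singleton is a near minimum cut}. To arrange this, first take $50$ copies of each edge and multiply $k$ by $50$. Then replace each vertex $u$ by a cycle on $d(\{u\})$ new vertices, with $k/2$ parallel edges between consecutive ones, and attach each old edge at $u$ to a different vertex of this cycle.\footnote{If multiplicities are given in binary, cap them at $2k$ and attach a bundle of up to $k/50$ parallel edges to each cycle vertex. The degrees are then at most $1.02k$, and the number of vertices is polynomial.} All degrees are now $k+1<1.025k$. A cut that splits one of the cycles has at least $k$ edges, and the other cuts are exactly the old cuts. So the new graph is $k$-edge-connected. Given a tree satisfying Theorem~\ref{thm:main} in the new graph, contract the cycles and take any spanning tree of the result.

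The next lemma is standard.

\begin{lemma}\label{lem:basic}
Let $A$ be a small set.
\begin{enumerate}[(a)]
\item If a small set $B$ meets $A$, then $d(A\cup B)<1.1k$.
\item If $Y$ splits $A$, then more than $0.475k$ edges of $\delta(Y)$ are inside $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), submodularity gives $d(A\cup B)\le d(A)+d(B)-d(A\cap B)<2.1k-k$. For (b), twice the number of such edges is $d(A\cap Y)+d(A\setminus Y)-d(A)>2k-1.05k$.
\end{proof}

\subsection{Two Sets Suffice}

The following lemma is all the structure theory that we need.

\begin{lemma}\label{lem:two}
Let $A$ be a small set, and let $\cS$ be a nonempty family of small sets that each meet $A$. Then $\bigcup\cS\subseteq A\cup S_1\cup S_2$ for some $S_1,S_2\in\cS$, possibly equal.
\end{lemma}
\begin{proof}
Otherwise, a minimal subfamily covering $(\bigcup\cS)\setminus A$ has three members $S_1,S_2,S_3$, each containing a vertex outside $A$ and the other two. Let $B_i=A\cup S_i$. Let $P_0=B_1\cap B_2\cap B_3$, and for $i=1,2,3$ let $P_i$ consist of the vertices in $B_i$ and in no other $B_j$. The sets $P_0,\dots,P_3$ are disjoint and nonempty. An edge leaving one of them lies in at least one of the cuts $\delta(B_i)$, and an edge joining two of them lies in two of these cuts. With Lemma~\ref{lem:basic}(a), this gives the contradiction
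\[
4k\le\sum_{i=0}^3 d(P_i)\le\sum_{i=1}^3 d(B_i)<3.3k.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:two}
Let $\cS$ be a nonempty family of small sets.
\begin{enumerate}[(a)]
\item If some vertex lies in every member, then $\bigcup\cS=S_1\cup S_2$ for some $S_1,S_2\in\cS$.
\item If some vertex lies in no member, then $\bigcap\cS=S_1\cap S_2$ for some $S_1,S_2\in\cS$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), let $A$ consist of the common vertex. For (b), apply (a) to the complements.
\end{proof}

\subsection{Intersections and Hulls}

Fix a root $r\in V$. Let $\cF$ be the family of all nonempty intersections of one or more near minimum cuts avoiding $r$. It contains $V\setminus\{r\}$, every singleton other than $\{r\}$, and one side of every near minimum cut. By Corollary~\ref{cor:two}(b), each member has the form $S_1\cap S_2$ for near minimum cuts $S_1,S_2$ avoiding $r$. Hence \emph{every member of $\cF$ is small}, because
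\[
d(S_1\cap S_2)\le d(S_1)+d(S_2)-d(S_1\cup S_2)<2.05k-k.
\]
The cuts within any fixed factor of the minimum can be listed in polynomial time~\cite{NNI97}, so $\cF$ can be listed in polynomial time too.

\begin{definition}[Hulls]
The \emph{hull} of an edge inside $V\setminus\{r\}$ is the smallest member of $\cF$ containing both of its ends. For $X\in\cF$, let $E_X$ be the set of edges with hull $X$, and put
\[
\delta_X(Y)=\delta(Y)\cap E_X,\qquad \cF_X=\{M\in\cF: M\subsetneq X\}.
\]
\end{definition}

Hulls are well defined because $\cF$ is closed under nonempty intersections. The sets $E_X$ are pairwise disjoint, and $E_X$ consists of the edges that are inside $X$ but inside no member of $\cF_X$. This gives the following.

\begin{fact}\label{fact:trace}
If $X,Y\in\cF$ and $\delta_X(Y)\neq\emptyset$, then $Y\cap X\in\cF_X$, and so $\delta_X(Y)$ is the set of all edges of $E_X$ with an end in $Y\cap X$.
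\end{fact}

\section{Constructing the Tree}

Let $\tau=\frac{7}{60}k$. The next theorem describes the visit to a single set $X$. We prove it in Sections~\ref{sec:alg} and~\ref{sec:analysis}, and combine the visits in Section~\ref{sec:full}.

\begin{theorem}\label{thm:step}
Let $X\in\cF$ with $|X|\ge2$, and let $v\in X$. Call $Y\in\cF$ \emph{protected} if $v\in Y$ or $Y\not\subseteq X$. In polynomial time we can find $T_X\subseteq E_X$ with the following properties.
\begin{enumerate}[(i)]
\item Any edge set that contains $T_X$ and connects each member of $\cF_X$ also connects $X$.
\item $|T_X\cap\delta(Y)|\le12$ for all $Y\in\cF$.
\item If $Y$ is protected, then $|T_X\cap\delta(Y)|\le4$, and $T_X\cap\delta(Y)=\emptyset$ unless $|\delta_X(Y)|\ge\tau$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm}\label{sec:alg}

For $u\in X$, let $N(u)$ be the union of the members of $\cF_X$ containing $u$; one of these is $\{u\}$. By Corollary~\ref{cor:two}(a) and Lemma~\ref{lem:basic}(a), we have $d(N(u))<1.1k$. We construct $T_X$ in three steps.

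\begin{enumerate}
\item \emph{Forbid edges.} Let $D$ be the union of $\delta_X(Y)$ over all protected $Y$ with $0<|\delta_X(Y)|<\tau$.

\item \emph{Form clusters.} Starting from $\{v\}$, greedily choose a maximal set $I\subseteq X$ of \emph{centers} such that no member of $\cF_X$ contains two centers. The sets $N(u)$, $u\in I$, cover $X$ by maximality, and each contains exactly one center. Partition $X$ into \emph{clusters} $C_u\subseteq N(u)$, $u\in I$, with $C_v=N(v)$. Note that $u\in C_u$.

\item \emph{Join the clusters.} Form $H$ from $G[X]$ by deleting $D$ and identifying each cluster with its center. Find a spanning tree $T_H$ of $H$ of maximum degree at most $4$, and return $T_X=T_H\cap E_X$.
\end{enumerate}

\subsection{Analysis for a Single Set}\label{sec:analysis}

Steps 1 and 2 clearly take polynomial time. The next lemma lets us carry out Step 3 using Theorem~\ref{thm:FR}.

\begin{lemma}
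For every $W\subseteq I$, the graph $H-W$ has fewer than $2|W|+2$ components.
\end{lemma}
\begin{proof}
Consider the sets $Y$ used in Step 1. Apply Corollary~\ref{cor:two}(a) to those containing $v$, and Lemma~\ref{lem:two} with $A=V\setminus X$ to the rest. We obtain at most four of these sets that together cover $Y\cap X$ for every $Y$ used. By Fact~\ref{fact:trace} they already contribute all of $D$, so $|D|<4\tau$.

Let $Z=(V\setminus X)\cup\bigcup_{u\in W}N(u)$, and suppose $H-W$ has $c$ components. For each component, take the union of its clusters and remove $Z$. The resulting $c$ sets partition $V\setminus Z$, and each is nonempty because it retains its centers. Each has at least $k$ edges leaving it, and any edge between two of them is in $D$. Therefore
\[
ck\le d(Z)+2|D|<1.05k+1.1k|W|+\tfrac{14}{15}k<(2|W|+2)k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
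(i) An edge set that connects each member of $\cF_X$ connects each $N(u)$, and hence each cluster. It also connects the ends of each edge of $T_H\setminus T_X$, since such an edge is inside a member of $\cF_X$. So if it contains $T_X$, it connects $X$.

\medskip
For (ii) and (iii) we may assume $\delta_X(Y)\ne\emptyset$, so that $M=Y\cap X$ belongs to $\cF_X$. Every edge of $T_X\cap\delta(Y)$ has an end in $M$. Thus $|T_X\cap\delta(Y)|$ is at most $4$ times the number of clusters meeting $M$. Let $M^+$ be the union of the members of $\cF_X$ that meet $M$. Any cluster meeting $M$ has its center in $M^+$.

\medskip
(ii) By Lemma~\ref{lem:two} with $A=M$, the set $M^+$ is covered by three members of $\cF_X$. It therefore contains at most three centers.

\medskip
(iii) If $|\delta_X(Y)|<\tau$, then $\delta_X(Y)\subseteq D$, which $T_X$ avoids. So let $|\delta_X(Y)|\ge\tau$. We show that only one cluster meets $M$. If $v\in Y$, then $M\subseteq N(v)=C_v$. Otherwise $Y\not\subseteq X$, and since $r\notin X\cup Y$, the set $Y$ splits the small set $V\setminus X$. Suppose it also splits some $M'\in\cF_X$. By Lemma~\ref{lem:basic}(b), $\delta(Y)$ has more than $0.475k$ edges inside each of the disjoint sets $V\setminus X$ and $M'$. None of these edges is in $E_X$, so
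\[
|\delta_X(Y)|<1.05k-0.95k<\tau,
\]
a contradiction. Hence $Y$ splits no member of $\cF_X$. It follows that $M^+=M$, which contains at most one center.
\end{proof}

\subsection{Constructing the Full Tree}\label{sec:full}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We grow an edge set $F$, starting from one edge of $\delta(\{r\})$. At any time, call $Y\in\cF$ \emph{heavy} if $|F\cap\delta(Y)|>44$. Visit the sets $X\in\cF$ with $|X|\ge2$ in order of nonincreasing cardinality. At $X$, choose a vertex $v\in X$ that lies in every heavy subset of $X$, and add to $F$ the set $T_X$ from Theorem~\ref{thm:step}. With this choice of $v$, every heavy set is protected. We prove by induction over the visits that $v$ exists and that
\begin{equation}\label{eq:inv}
|F\cap\delta(Y)|\le88\qquad\text{for all }Y\in\cF.
\end{equation}

\emph{The vertex $v$ exists.} Suppose \eqref{eq:inv} holds just before the visit to $X$. An edge inside $X$ has its hull contained in $X$, and no subset of $X$ has been visited yet. So no edge of $F$ is inside $X$, and $F\cap\delta(Y)\subseteq F\cap\delta(X)$ for all $Y\subseteq X$. Since $|F\cap\delta(X)|\le88$, the cuts of any two heavy subsets of $X$ share an edge of $F\cap\delta(X)$. The end of this edge in $X$ lies in both subsets. Thus the heavy subsets of $X$ intersect pairwise, and by Corollary~\ref{cor:two}(b) they have a common vertex. If there are none, any $v\in X$ will do.

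\emph{The bound \eqref{eq:inv} holds after the visit.} Let $Y$ be heavy. By Theorem~\ref{thm:step}(ii), we had $|F\cap\delta(Y)|\le44+12$ at the end of the visit that made $Y$ heavy. In all visits since then, $Y$ was protected. By Theorem~\ref{thm:step}(iii), each such visit, say to $X'$, added at most $4$ edges of $\delta(Y)$, and added none unless $|\delta_{X'}(Y)|\ge\tau$. The sets $\delta_{X'}(Y)$ are disjoint and $d(Y)<1.05k=9\tau$, so at most $8$ of them have size at least $\tau$. Hence
\[
|F\cap\delta(Y)|\le44+12+8\cdot4=88.
\]

After the last visit, Theorem~\ref{thm:step}(i) and induction on $|X|$ show that $F$ connects every $X\in\cF$, including $V\setminus\{r\}$. As $F$ also has an edge leaving $r$, it contains a spanning tree $T$. Every near minimum cut has a side in $\cF$, so \eqref{eq:inv} gives the required bound for $T$. There are polynomially many visits, and each takes polynomial time.
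\end{proof}

\appendix
\section{Low-Degree Trees from Prior Work}\label{app}

The result of F\"urer and Raghavachari~\cite{FR94} is usually quoted as an approximation guarantee. For completeness, we recall their local search and check that it gives the form used above.

\begin{proof}[Proof of Theorem~\ref{thm:FR}]
Taking $W=\emptyset$ shows that $H$ is connected. Let $T$ be a spanning tree of maximum degree $\Delta\ge5$. We show how to reduce the number of vertices of degree $\Delta$, in polynomial time and without creating a larger degree. At most $|V(H)|^2$ such improvements are needed.

We maintain a set $W$ that contains all vertices of degree $\Delta$ in $T$, and otherwise only vertices of degree $\Delta-1$. For each $u\notin W$ we store a \emph{repair}. This replaces the component of $T-W$ containing $u$ by a tree of $H$ on the same vertices, so that in the new spanning tree $u$ has degree at most $\Delta-2$ and all vertices outside $W$ have degree at most $\Delta-1$. Initially $W$ contains every vertex of degree at least $\Delta-1$, and the repairs change nothing.

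At most $|W|-1$ edges of $T$ are inside $W$, so $T-W$ has at least
\[
(\Delta-1)|W|-2(|W|-1)\ge2|W|+2
\]
components. By hypothesis, some edge $uu'$ of $H$ joins two of them. Let $W'\neq\emptyset$ be the set of vertices of $W$ on the path from $u$ to $u'$ in $T$. For $w\in W'$, consider the following move. Apply the repairs of $u$ and $u'$, which act on different components, and add $uu'$. The resulting cycle passes through $w$; delete one of its edges at $w$. This lowers the degree of $w$, raises no degree in $W$, and leaves all degrees outside $W$ at most $\Delta-1$.

If some $w\in W'$ has degree $\Delta$, its move is the desired improvement. Otherwise, leave $T$ unchanged and remove $W'$ from $W$. The whole path now lies in one component of $T-W$, so the move for each $w\in W'$ serves as its repair. The old repairs remain valid, and we repeat. Since $W$ shrinks each time but never becomes empty, an improvement is found within $|V(H)|$ rounds.
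\end{proof}

\end{document}
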